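\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Flat}{\mathcal F_r}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SFF}{\mathrm{II}_{\partial M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
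\title[Integrality of the boundary]{Almost Minimizing Varifolds with Free Boundary: Integrality of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be a $k$-varifold in a compact Riemannian manifold $M^n$ with boundary, $2\le k<n$, which is stationary with free boundary and almost minimizing modulo two in small relative annuli. Zhang and Zhu showed that $\delta V=\nu\sigma$ for a measure $\sigma$ on $\partial M$ singular with respect to $\|V\|$. We prove, in every dimension and codimension, that $\sigma$ is the weight of an \emph{integral} $(k-1)$-varifold, which agrees modulo two with the boundary of $V$. In particular, the sines of the contact angles add up to an integer $\sigma$-almost everywhere. For $k=2$ we obtain a uniform lower density bound for $\sigma$ with the optimal constant. We show that no uniform bound exists for any $k\ge3$, by constructing a complete stable three-dimensional minimal neck between two parallel hyperplanes.
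\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a smooth compact Riemannian manifold with nonempty boundary and outward unit normal $\nu$, and let $2\le k\le n-1$. The first variation of a smooth free-boundary minimal $k$-submanifold $\Sigma$ is $\nu\,\HH^{k-1}\res\partial\Sigma$. Min--max theory for relative cycles produces instead a varifold $V$ that is stationary with free boundary and almost minimizing modulo two in small relative annuli. In higher codimension no boundary regularity theory is available for $V$, and one may ask whether $V$ has a boundary in any geometric sense.

Zhang and Zhu \cite[Theorem~1.3]{ZZ} proved that such a varifold is integral and \emph{$k$-flat}, which means that $\tr_{T_xV}\SFF=0$ for $\|V\|$-almost every $x\in\partial M$. They also proved that
\[
 \delta V=\nu\sigma,\qquad \sigma\ge0,\qquad \sigma\perp\|V\|.
\]
These conclusions say nothing about the dimension or the multiplicity of $\sigma$. For example, take two half-planes in a half-space with a common edge $T$ on the boundary, leaning in opposite directions at the same angle $\alpha$. Their sum is stationary with free boundary and has all the properties just listed, but
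\begin{equation}\label{eq:wedge}
 \sigma=2\sin\alpha\;\HH^{k-1}\res T .
\end{equation}
It is even a limit of smooth free-boundary minimal submanifolds, obtained from halves of Scherk's singly periodic surfaces.

We show that almost minimization forces $\sigma$ to be $(k-1)$-rectifiable with integer multiplicity. We then determine the values of $k$ for which $\sigma$ satisfies a uniform lower density bound in all codimensions.

\subsection{Main results}

We regard $M$ as isometrically embedded in some $\R^D$. For an integral varifold $V$, let $[V]$ be the mod-two chain obtained by reducing its multiplicity. The other definitions are recalled in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $2\le k\le n-1$, and let $V$ be a $k$-varifold in $M$ that is stationary with free boundary and almost minimizing modulo two in small relative annuli. Then $V$ is integral and $k$-flat, and there is a unique integral $(k-1)$-varifold $W$ in $\partial M$ such that
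\begin{equation}\label{eq:main}
 \delta V(X)=\int_{\partial M}\langle X,\nu\rangle\,d\|W\|
\end{equation}
for all smooth vector fields $X$ on $M$. Moreover, $\partial[V]=[W]$.
\end{theorem}

Thus $\sigma=\|W\|=\theta\,\HH^{k-1}\res\Gamma$, where $\Gamma$ is a countably rectifiable set of finite measure and $\theta$ takes positive integer values. The theorem applies to the min--max varifolds of \cite{ZZ2}. We deduce it from a local statement, which also controls the first variation of $W$. For a measure $\mu$ and a smooth function or field $X$ on $\R^D$, put
\[
 \|X\|_\mu^2=\int\bigl(|X|^2+|DX|^2\bigr)\,d\mu .
\]

\begin{theorem}\label{thm:local}
Let $2\le k\le n-1$, and let the $k$-varifold $V$ be almost minimizing modulo two in a relatively open set $U\subset M$. Then $V$ is integral in $U$, and there is a unique integral $(k-1)$-varifold $W$ in $U\cap\partial M$ such that \eqref{eq:main} holds for fields with compact support in $U$. It satisfies $\partial[V]=[W]$ in $U$, and
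\begin{equation}\label{eq:key}
 \Bigl|\int\varphi\,\diver_PX\,dW(x,P)\Bigr|
 \le C_M\,\|\varphi\|_{\|V\|}\,\|X\|_{\|V\|}
\end{equation}
for all $0\le\varphi\in C_c^\infty(\R^D)$ and $X\in C_c^\infty(\R^D;\R^D)$ whose supports are disjoint from $M\setminus U$.
\end{theorem}

We write $\sigma=\|W\|$ in both settings. Integrality restricts the angles at which $V$ meets $\partial M$.

\begin{corollary}\label{cor:angles}
For $\sigma$-almost every $x$, every tangent cone of $V$ at $x$ is a sum of $N=2\Theta^k(\|V\|,x)$ half-planes with edge $T_x\Gamma$, repetitions allowed. Their angles $\alpha_1,\dots,\alpha_N$ with $T_x\partial M$ satisfy
\[
 \sin\alpha_1+\dots+\sin\alpha_N=\theta(x)\in\{1,2,\dots\},
 \qquad \theta(x)\equiv N\pmod2 .
\]
In particular, the contact is orthogonal when $N\le2$.
\end{corollary}

For surfaces, the density bound holds at every point of $\spt\sigma$ and at a uniform scale.

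\begin{theorem}\label{thm:surface}
Let $k=2$. Given $\Lambda,R>0$ and $0<\eta<1$, there is $r_*=r_*(M,\Lambda,R,\eta)>0$ with the following property. If $\|V\|(M)\le\Lambda$, $V$ is almost minimizing modulo two in $M\cap B_R(x)$, and $x\in\spt\sigma$, then
\[
 \sigma(B_r(x))\ge(2-\eta)r\qquad(0<r<r_*).
\]
\end{theorem}

An orthogonal half-plane shows that the constant $2$ cannot be increased.

\begin{corollary}\label{cor:closed}
If $k=2$ in Theorem~\ref{thm:main}, then $\Gamma$ may be taken to be the compact set $\spt\sigma$. If in addition $\tr_P\SFF>0$ for all $2$-planes $P$ tangent to $\partial M$, then $\spt\|V\|\cap\partial M=\Gamma$. In this case the whole contact set is rectifiable and has finite length.
\end{corollary}

The restriction on $k$ in Theorem~\ref{thm:surface} is necessary.

\begin{theorem}\label{thm:example}
For every $k\ge3$ there are $n>k$, a smooth compact convex domain $M\subset\R^n$ with $0\in\partial M$, and $k$-varifolds $V_j$ of uniformly bounded mass, almost minimizing modulo two in $M\cap B_1(0)$, whose boundary measures satisfy
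\[
 0\in\spt\sigma_j,\qquad \sigma_j(B_1(0))\longrightarrow0 .
\]
In $B_1(0)$, each $V_j$ is a smooth properly embedded submanifold of multiplicity one.
\end{theorem}

Two questions are not settled here. We do not decide whether the contact in Corollary~\ref{cor:angles} must be orthogonal when $N\ge3$, apart from half-planes lying in $T_x\partial M$. Also, Theorem~\ref{thm:example} concerns uniform estimates in large codimension. It does not decide whether $\Gamma$ can be chosen closed for each individual $V$ when $k\ge3$.

\subsection{Related work}

For hypersurfaces with $n\le7$, boundary regularity is known from \cite{LZ,GLWZ}. Bellettini, Li, Parise, and Sarnataro \cite{BLPS} extended the underlying compactness theory to hypersurfaces of every dimension. Their sheeting theorem prevents boundary components from collapsing onto a limit parallel to $\partial M$. These results use the scalar stability inequality of codimension one. The neck behind Theorem~\ref{thm:example} should also be compared with the Bernstein theorem of Colding and Minicozzi for stable hypersurfaces of sublinear height \cite{CM}.

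In arbitrary codimension, De~Masi \cite{DM}, refining work of Gr\"uter and Jost \cite{GJ}, showed that free-boundary varifolds have bounded first variation. He asked whether the boundary measure is rectifiable, and proved this for its part of positive lower $(k-1)$-density. The preprint \cite{OAI} bounds by $k-1$ the dimension of the singular set of a Euclidean stationary integral varifold, and applies to a half-space by reflection. By \eqref{eq:wedge}, no argument based on stationarity alone can give integer multiplicity.

\subsection{Proof strategy and organization}

In Section~\ref{sec:comparison} we approximate $V$ by local minimizers $R_i$ of a penalized mass. This construction is a variant of \cite[Lemma~3.2]{ZZ}, which builds on \cite{W94,MN}. We first identify the boundary force of $R_i$ with the mass measure of the chain $\partial R_i$. We then lift $R_i$ off $\partial M$, reconnect it by a collar over $\partial R_i$, and slide it along $\partial M$. The mixed second derivative of the mass contains the first variation of $\partial R_i$, and this gives \eqref{eq:key}. The idea of coupling an inward motion with a tangential one comes from \cite[Lemma~4.4]{ZZ}, where a particular dilation is used to exclude positive trace.

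Inequality \eqref{eq:key} does not make $\delta W$ a measure, so Allard's compactness theorem does not apply. In Section~\ref{sec:integrality} we prove a closure theorem that does. It rests on the fact that the measure on the right of \eqref{eq:key} has one more dimension than $W$. The same section contains the geometric consequences. Section~\ref{sec:example} is devoted to Theorem~\ref{thm:example}.

\section{Relative cycles and varifolds}\label{sec:notation}

Extend $M$ to a Riemannian manifold $\widetilde M\subset\R^D$ without boundary. Balls are open Euclidean balls. On a fixed two-sided collar of $\partial M$, let $d$ be the signed distance to $\partial M$, positive in $\Int M$, and put $\nu=-\nabla d$ and $\SFF(v,w)=\langle\nabla_v\nu,w\rangle$. All chains have coefficients in $\mathbb Z_2$ \cite[4.2.26]{Fed}. The varifold of a rectifiable chain $T$ is $|T|$, and $\FF$ is the ordinary flat norm. A varifold is stationary with free boundary if $\delta V(X)=\int\diver_PX\,dV$ vanishes for all fields $X$ on $M$ tangent to $\partial M$.

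We identify relative cycles with the canonical representatives of \cite[Definition~2.1]{ZZ}. A \emph{relative cycle} is thus a rectifiable $k$-chain $T$ in $M$ of finite mass with $\|T\|(\partial M)=0$ and $\spt\partial T\subset\partial M$. The flat norm modulo chains in $\partial M$ is denoted by $\Flat$.

\begin{definition}\label{def:am}
A \emph{$\delta$-path in $A\subset M$} is a finite sequence of relative cycles $T^0,\dots,T^l$ with
\[
 \spt(T^j-T^0)\subset A,\qquad \Flat(T^j-T^{j-1})\le\delta,\qquad \Mass(T^j)\le\Mass(T^0)+\delta .
\]
The varifold $V$ is \emph{almost minimizing modulo two in $U$} if there are relative cycles $T_i$ and numbers $\eps_i\to0$, $\delta_i>0$, such that $|T_i|\to V$ and every $\delta_i$-path in $U$ starting at $T_i$ ends with mass at least $\Mass(T_i)-\eps_i$. It is almost minimizing \emph{in small relative annuli} if each $p\in M$ has a radius $r_p>0$ such that this holds in $M\cap B_r(p)\setminus\overline B_s(p)$ whenever $0<s<r<r_p$.
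\end{definition}

The property passes to open subsets, so Euclidean and geodesic annuli give the same notion. It implies stationarity with free boundary in $U$ \cite[Proposition~3.21]{LZ}, \cite[Section~3]{ZZ}.

\begin{lemma}\label{lem:compact}
Relative cycles of bounded mass form a sequentially $\Flat$-compact set, on which the mass in any open set is lower semicontinuous. On this set, $\Flat$-convergence is equivalent to local flat convergence in $\Int M$.
\end{lemma}

For compactness, see \cite[Section~2.3]{LMN} or \cite[Lemma~2.4]{ZZ}. The rest follows because $\Flat$-convergence implies local flat convergence in $\Int M$, and a relative cycle is determined by its restriction to $\Int M$.

Two further known results are used repeatedly. First, suppose that $V$ is stationary with free boundary in $M\cap B_R(x)$. The interior and boundary monotonicity formulas \cite[Section~5]{A72}, \cite[Theorem~2.3]{LZ} give
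\begin{equation}\label{eq:growth}
 \|V\|(B_r(y))\le C(M,R)\,\|V\|(M)\,r^k\qquad(y\in B_{R/2}(x),\ r>0),
\end{equation}
uniformly along a smoothly convergent sequence of metrics. Second, suppose that integral varifolds $V_i$ converge to $V$ with locally uniformly bounded first variations. Then $V$ is integral \cite[6.4]{A72}, and White \cite[Theorem~3.3]{W09} proved that
\begin{equation}\label{eq:white}
 \partial[V_i]\to Z\ \text{ in the local flat topology}\quad\Longrightarrow\quad\partial[V]=Z .
\end{equation}

\section{Comparison cycles and their boundaries}\label{sec:comparison}

Let $V$ and $U$ be as in Theorem~\ref{thm:local}. Fix a bounded open set $O\subset\R^D$ with $\Omega=O\cap M\Subset U$.

\subsection{Comparison cycles}

Take $T_i,\eps_i,\delta_i$ from Definition~\ref{def:am}, with $\delta_i\le1$, and fix $\Lambda\ge\sup_i\Mass(T_i)+1$. Choose $f_j\in C_c^\infty(\R^D)$, $j\ge1$, spanning a dense subspace of $C(M)$ and normalized so that $\|f_j\|_{C^{j+2}}\le2^{-j}(4\Lambda)^{-1/2}$. Regard $\mathbf f=(f_j)$ as a map into $\ell^2$. For a finite measure $\alpha$, set
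\[
 F_i(\alpha)=\alpha(\R^D)+\Bigl|\int\mathbf f\,d(\alpha-\|T_i\|)\Bigr|^2,
 \qquad
 w_i[\alpha]=1+2\Bigl\langle\int\mathbf f\,d(\alpha-\|T_i\|),\mathbf f\Bigr\rangle .
\]
The derivative of $F_i$ at $\alpha$ is integration against $w_i[\alpha]$, and $\|w_i[\alpha]-1\|_{C^3}\le1/3$ when $\alpha(\R^D)\le\Lambda$. For such $\alpha$ it follows that
\begin{equation}\label{eq:Fmonotone}
 F_i(\alpha)-F_i(\alpha')\ge\tfrac12(\alpha-\alpha')(\R^D)\qquad(0\le\alpha'\le\alpha).
\end{equation}

\begin{lemma}\label{lem:comparison}
There are relative cycles $R_i$ such that $\mu_i=\|R_i\|$ converges weakly to $\|V\|$, the weights $w_i=w_i[\mu_i]$ converge smoothly to $1$, and the following holds. Let $S$ be a relative cycle with $\spt(S-R_i)\subset\Omega$ and $\Flat(S-R_i)\le\delta_i$, and let $\alpha\ge\|S\|$ have total mass at most $\Lambda$. Then
\begin{equation}\label{eq:comparison}
 \tfrac12\bigl(\alpha(\R^D)-\Mass(S)\bigr)
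 \le\int w_i\,d(\alpha-\mu_i)+\Bigl|\int\mathbf f\,d(\alpha-\mu_i)\Bigr|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C_i$ be the set of endpoints of $\delta_i$-paths in $\overline\Omega$ starting at $T_i$. Take a minimizing sequence $S_l$ for $F_i(\|S\|)$ on $\mathcal C_i$. By Lemma~\ref{lem:compact}, we may assume that $S_l\to R_i$ and $\|S_l\|\rightharpoonup\alpha_\infty\ge\|R_i\|$. A path ending at $S_l$ can be prolonged to $R_i$ when $l$ is large, so $R_i\in\mathcal C_i$. Weak continuity of $F_i$ and \eqref{eq:Fmonotone} show that $R_i$ is a minimizer. Almost minimization now gives
\[
 F_i(\mu_i)\le F_i(\|T_i\|)=\Mass(T_i)\le\Mass(R_i)+\eps_i .
\]
Hence $|\int\mathbf f\,d(\mu_i-\|T_i\|)|^2\le\eps_i$, which proves both convergence statements.

For $S$ as in the lemma we have $F_i(\|S\|)\ge F_i(\mu_i)$. Otherwise $\Mass(S)<\Mass(T_i)$, so $S\in\mathcal C_i$, contrary to minimality. By \eqref{eq:Fmonotone}, the left side of \eqref{eq:comparison} is therefore at most $F_i(\alpha)-F_i(\mu_i)$. Expanding the square shows that this difference equals the right side.
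\end{proof}

\subsection{The boundary force}

For the rest of this section we fix $i$ and omit it from the notation. For a field $X$ on $\widetilde M$, write
\[
 \delta_wR(X)=\int\bigl(w\diver_{T_xR}X+dw(X)\bigr)\,d\mu .
\]
All competitors below converge to $R$ by Lemma~\ref{lem:compact}, so \eqref{eq:comparison} applies to them for small values of the parameters.

\begin{lemma}\label{lem:force}
In $O$, the chain $\partial R$ is rectifiable and has locally finite mass. Its mass measure $\beta=\|\partial R\|$ satisfies
\begin{equation}\label{eq:force}
 \delta_wR(X)=\int w\langle X,\nu\rangle\,d\beta
\end{equation}
for all smooth fields $X$ on $\widetilde M$ with compact support in $O$.
\end{lemma}

\begin{proof}
If $X$ is tangent to $\partial M$, then \eqref{eq:comparison}, applied along its flow in both directions, gives $\delta_wR(X)=0$. By linearity it remains to treat $\varphi\nu$, where $\varphi\ge0$ has compact support in $O$ and in the collar, and is constant along normal geodesics near $\partial M$.

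\step{Step 1: Outward motion.}
We begin as in \cite[Lemma~3.3]{ZZ}. For small $t>0$, the flow $\Psi_t$ of $\varphi\nu$ sends exactly the points of $E_t=\{x\in M:d(x)\le t\varphi(x)\}$ out of $\Int M$. The chain $S_t=(\Psi_{t\#}R)\res\Int M$ is a relative cycle. With $\alpha=\|\Psi_{t\#}R\|$, the right side of \eqref{eq:comparison} is $O(t)$, and so $\mu(E_t)=O(t)$. Consequently $\int\mathbf f\,d(\|S_t\|-\mu)=O(t)$. A second application, with $\alpha=\|S_t\|$, gives
\[
 0\le t\,\delta_wR(\varphi\nu)-\int_{E_t}w\,d\mu+O(t^2).
\]
Let $Z_\tau=\partial(R\res\{d>\tau\})$, which for almost every $\tau>0$ is the slice of $R$ by $d$. The coarea inequality gives
\[
 \frac1t\int_{E_t}w\,d\mu\ge\int_0^\infty\!\!\int_{\{\varphi>s\}}w\,d\|Z_{ts}\|\,ds .
\]
Since $\mu(\partial M)=0$, we have $\FF(Z_\tau-\partial R)\to0$ as $\tau\downarrow0$. Fatou's lemma and lower semicontinuity of mass show that $\partial R$ has finite mass in $\{\varphi>s\}$ for each $s>0$, and that
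\begin{equation}\label{eq:half}
 \int w\varphi\,d\beta\le\delta_wR(\varphi\nu).
\end{equation}
Mod-two flat chains of locally finite mass are rectifiable \cite[4.2.26]{Fed}.

\step{Step 2: Inward motion.}
We introduce a two-parameter family, which will also serve in the next lemma. Here $\varphi\ge0$ may be any smooth function with compact support in $O$ and in the collar. Let $G_t$ be the flow of $Y=-\varphi\nu$. Let $\Phi_s$ be the flow of a field $X$ tangent to $\partial M$ with compact support in $O$. Put $\Xi_{s,t}=\Phi_s\circ G_t$ and $H(\tau,x)=G_\tau(x)$. For $t\ge0$, define
\[
 S_{s,t}=\Phi_{s\#}\bigl(G_{t\#}R+H_\#([0,t]\times\partial R)\bigr).
\]
Only the part of $\partial R$ in $\spt\varphi$ contributes to the second term. By the homotopy formula, $\partial S_{s,t}=\Phi_{s\#}\partial R$. Neither term has mass on $\partial M$, so $S_{s,t}$ is a relative cycle. The area formula and the inequality $|v\wedge\xi|\le|v||\xi|$ give $\|S_{s,t}\|\le\alpha_{s,t}$, where $\int\psi\,d\alpha_{s,t}=A^\psi(s,t)+B^\psi(s,t)$ and
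\begin{align*}
 A^\psi(s,t)&=\int\psi(\Xi_{s,t})\,J_R\Xi_{s,t}\,d\mu,\\
 B^\psi(s,t)&=\int_0^t\!\!\int\psi(\Xi_{s,\tau})\,
 \bigl(\varphi\,|D\Phi_s(\nu)|\bigr)(G_\tau)\,J_{\partial R}\Xi_{s,\tau}\,d\beta\,d\tau .
\end{align*}
Here $J_R$ and $J_{\partial R}$ are the tangential Jacobians. These formulas also make sense for $t<0$, and
\begin{equation}\label{eq:E}
 \mathcal E(s,t)=\int w\,d(\alpha_{s,t}-\mu)+\Bigl|\int\mathbf f\,d(\alpha_{s,t}-\mu)\Bigr|^2
\end{equation}
is $C^2$ near the origin. It vanishes at the origin, and it is nonnegative for $t\ge0$ by \eqref{eq:comparison}. Thus
\[
 0\le\partial_t\mathcal E(0,0)=-\delta_wR(\varphi\nu)+\int w\varphi\,d\beta ,
\]
which is the reverse of \eqref{eq:half}.
\end{proof}

Testing \eqref{eq:force} with $\psi$ times a fixed extension of $\nu$ yields the trace inequality
\begin{equation}\label{eq:trace}
 \int\psi\,d\beta\le C_M\int(\psi+|D\psi|)\,d\mu\qquad(0\le\psi\in C_c^\infty(O)).
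\end{equation}
In particular, $\int|X|^2\,d\beta\le C_M\|X\|_\mu^2$ for $X$ with compact support in $O$.

\subsection{The first variation of the boundary}

\begin{lemma}\label{lem:key}
For $0\le\varphi\in C_c^\infty(O)$ and $X\in C_c^\infty(O;\R^D)$,
\[
 \Bigl|\int\varphi\,\diver_{\partial R}X\,d\beta\Bigr|\le C_M\|\varphi\|_\mu\|X\|_\mu .
\]
\end{lemma}

\begin{proof}
After multiplying by a fixed cutoff, we may assume that the restrictions of $\varphi$ and $X$ to $\widetilde M$ are supported in the collar. Replace $X$ by its projection onto the tangent spaces of the level sets of $d$. This changes $\diver_{\partial R}X$ by at most $C_M|X|$, and \eqref{eq:trace} controls the resulting error. We may therefore use the function \eqref{eq:E}.

By \eqref{eq:force}, both first derivatives of $\mathcal E$ vanish at the origin. Its Hessian there is nonnegative on a half-plane, hence on the whole plane, and so
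\begin{equation}\label{eq:hessian}
 \mathcal E_{st}^2\le\mathcal E_{ss}\,\mathcal E_{tt}.
\end{equation}
We compute these derivatives at the origin. Implied constants depend only on $M$, because $\|w-1\|_{C^3}\le1/3$.

The covariant second derivatives of $\Xi$ in the directions $ss$, $tt$, and $st$ are
\[
 \nabla_XX,\qquad \nabla_YY=\varphi(\partial_\nu\varphi)\nu,\qquad \nabla_YX=-\varphi\nabla_\nu X .
\]
By the second variation formula, each second derivative of $A^w$ is $\delta_wR$ of the corresponding acceleration, plus the $\mu$-integral of a bounded bilinear expression in the two velocities and their first derivatives. Thus \eqref{eq:force} gives
\begin{align*}
 A^w_{ss}&=-\int w\,\SFF(X,X)\,d\beta+O(\|X\|_\mu^2),\\
 A^w_{tt}&=\int w\varphi\,\partial_\nu\varphi\,d\beta+O(\|\varphi\|_\mu^2),\\
 A^w_{st}&=-\int w\varphi\langle\nabla_\nu X,\nu\rangle\,d\beta+O(\|\varphi\|_\mu\|X\|_\mu).
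\end{align*}
Since $\nu$ is normal to $\partial R$, we have $\diver_{\partial R}Y=-\varphi\diver_{\partial R}\nu$. Direct differentiation therefore gives $B^w_{ss}=0$ and
\begin{align*}
 B^w_{tt}&=-\int\bigl(w\varphi\,\partial_\nu\varphi+\varphi^2\partial_\nu w+w\varphi^2\diver_{\partial R}\nu\bigr)\,d\beta,\\
 B^w_{st}&=\int\varphi\bigl(w\langle\nabla_\nu X,\nu\rangle+dw(X)+w\diver_{\partial R}X\bigr)\,d\beta .
\end{align*}
The boundary terms containing $\partial_\nu\varphi$ and $\nabla_\nu X$ cancel in $A^w+B^w$.

The vector $\int\mathbf f\,d(\alpha_{s,t}-\mu)$ vanishes at the origin, so only its first derivatives enter the Hessian. They are $O(\|X\|_\mu)$ and $O(\|\varphi\|_\mu)$, by the normalization of $\mathbf f$, \eqref{eq:trace}, and Cauchy--Schwarz. Using \eqref{eq:trace} once more, we obtain
\begin{gather*}
 \mathcal E_{ss}=O(\|X\|_\mu^2),\qquad \mathcal E_{tt}=O(\|\varphi\|_\mu^2),\\
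 \mathcal E_{st}=\int w\varphi\,\diver_{\partial R}X\,d\beta+O(\|\varphi\|_\mu\|X\|_\mu).
\end{gather*}
Insert these in \eqref{eq:hessian} and replace $\varphi$ by $\varphi/w$.
\end{proof}

\section{Integrality of the boundary and geometric consequences}\label{sec:integrality}

\subsection{A closure theorem}

\begin{proposition}\label{prop:closure}
Let $m\ge1$. Let $W_i$ be integral $m$-varifolds and $\mu_i$ Radon measures in a bounded open set $O\subset\R^D$. Suppose that
\begin{equation}\label{eq:hyp}
 \|W_i\|(B_r(x))\le Ar^m,\qquad \mu_i(B_r(x))\le Ar^{m+1},\qquad |\delta W_i(X)|\le A\|X\|_{\mu_i}
\end{equation}
for all $i$, all balls in $\R^D$, and all $X\in C_c^\infty(O;\R^D)$. If $W_i\to W$, then $W$ is integral. If also $\partial[W_i]=0$ in $O$, then $[W_i]\to[W]$ in the local flat topology.
\end{proposition}

Step~3 below is a form of Allard's strong constancy lemma \cite{A86}; we use it in the manner of \cite{DDG,DR}. Step~4 follows \cite{W09}.

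\begin{proof}
Put $\sigma_i=\|W_i\|$ and $\sigma=\|W\|$. The Hahn--Banach theorem gives $g_i\ge0$ with $\|g_i\|_{L^2(\mu_i)}\le A$ such that $\lambda_i=g_i\mu_i$ satisfies
\begin{equation}\label{eq:lambda}
 |\delta W_i(X)|\le\int(|X|+|DX|)\,d\lambda_i .
\end{equation}
Pass to a subsequence with $\mu_i\rightharpoonup\mu$ and $\lambda_i\rightharpoonup\lambda$. Then $\lambda=g\mu$ with $\|g\|_{L^2(\mu)}\le A$, and the limits satisfy \eqref{eq:hyp} and \eqref{eq:lambda}. The estimates of Step~1 therefore hold with the index $i$ omitted as well.

\step{Step 1: Almost monotonicity.}
Let $\phi:[0,\infty)\to[0,1]$ be smooth, nonincreasing, equal to one near $0$, and supported in $[0,1)$. Fix a compact set $K\subset O$. For $x\in K$ and small $r$, put
\[
 I_i(x,r)=r^{-m}\!\int\phi\Bigl(\frac{|y-x|}r\Bigr)d\sigma_i(y),\qquad
 e_i(x,r)=\int_0^r\frac{\lambda_i(B_t(x))}{t^{m+1}}\,dt .
\]
The field $X=\phi(|y-x|/r)(y-x)$ satisfies $\diver_PX\ge m\phi+r^{-1}|y-x|\phi'$. Hence $\partial_rI_i\ge-r^{-m-1}\delta W_i(X)$, and \eqref{eq:lambda} gives
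\begin{equation}\label{eq:mono}
 I_i(x,r)\ge I_i(x,t)-Ce_i(x,r)\qquad(0<t<r).
\end{equation}
By \eqref{eq:hyp} and Fubini's theorem,
\[
 \int\sigma_i(B_t(y))^2\,d\mu_i(y)\le At^m\int\mu_i(B_t(x))\,d\sigma_i(x)\le Ct^{2m+1}.
\]
Therefore $\int\lambda_i(B_t(x))\,d\sigma_i(x)=\int g_i(y)\,\sigma_i(B_t(y))\,d\mu_i(y)\le Ct^{m+1/2}$, and
\begin{equation}\label{eq:error}
 \int_Ke_i(x,r)\,d\sigma_i(x)\le C\sqrt r .
\end{equation}

\step{Step 2: Density and rectifiability.}
By \eqref{eq:error}, for $\sigma$-almost every $x$ we have $e(x,r)\to0$ as $r\to0$, and in particular
\begin{equation}\label{eq:small}
 \lambda(B_r(x))=o(r^m).
\end{equation}
At such a point, \eqref{eq:mono} shows that $\lim_{r\to0}I(x,r)$ exists for every $\phi$. Letting $\phi$ approach the indicator of $[0,1)$, we see that the density $\theta(x)=\Theta^m(\sigma,x)$ exists and is finite.

Put $c_\phi=\int_{\R^m}\phi(|y|)\,dy$. Since $W_i$ is integral, $\lim_{t\to0}I_i(x,t)\ge c_\phi$ for $\sigma_i$-almost every $x$. Thus \eqref{eq:mono} and \eqref{eq:error} imply
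\[
 \int\chi\,\bigl(c_\phi-I_i(\cdot,r)\bigr)_+\,d\sigma_i\le C\sqrt r
\]
for continuous $0\le\chi\le1$ supported in $K$. For fixed $r$, we have $I_i(\cdot,r)\to I(\cdot,r)$ uniformly on $K$, so this inequality passes to the limit. Letting $r\to0$ gives $\theta\ge1$ almost everywhere. By Preiss's theorem \cite{Pr}, a measure whose $m$-density exists and is positive and finite almost everywhere is $m$-rectifiable. Hence $\sigma$ is $m$-rectifiable.

\step{Step 3: Integer multiplicity.}
Disintegrate $W=\sigma\otimes W_x$. Almost every $x$ satisfies \eqref{eq:small}, is a Lebesgue point of $W_x$, and is a point where $\sigma$ has a tangent plane $T$. Fix such a point and write $\theta=\theta(x)$. The dilations of $W$ about $x$ converge to $W'=\theta\HH^m\res T\otimes W_x$. By \eqref{eq:lambda}, \eqref{eq:small}, and a diagonal argument, there are dilations $W'_j$ of suitable $W_{i_j}$ with
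\begin{equation}\label{eq:diagonal}
 W'_j\to W',\qquad |\delta W'_j(X)|\le o(1)\|X\|_{C^1}\quad(X\in C_c^\infty(B_3;\R^D)).
\end{equation}
Let $\pi$ be the orthogonal projection onto $T$, and let $0\le\chi\in C_c^\infty(B_3)$ equal one near $\overline B_2$. Since $W'$ is stationary in $B_3$, testing with $\chi(y)(y-\pi y)$ shows that $W_x$ is concentrated at $T$. Thus $W$ is a rectifiable varifold.

For $z\in T$, let $u_j(z)$ be the sum of the multiplicities of $W'_j$ over $B_3\cap\pi^{-1}(z)$. This function is integer valued, and the area formula gives
\[
 \int_Tu_j\psi=\int_{B_3}\psi(\pi y)\,J_P\pi\,dW'_j(y,P).
\]
Hence $v_j=u_j-\theta$ tends to zero in distributions on $T\cap B_2$. For $Y\in C_c^\infty(T\cap B_2;T)$ we have, on $B_3$,
\[
 \bigl|\diver_P(\chi\,Y\circ\pi)-J_P\pi\,(\diver Y)\circ\pi\bigr|
 \le C\|Y\|_{C^1}\bigl(|P-T|+\dist(y,T)\bigr).
\]
So \eqref{eq:diagonal} gives $|\int v_j\diver Y|\le o(1)\|DY\|_\infty$. By Hahn--Banach, there are matrix-valued measures $\mathbf m_j$ of total variation $o(1)$ with $\int v_j\diver Y=\int DY:d\mathbf m_j$. Taking $Y$ to be a gradient, we find $\Delta v_j=\diver\diver\mathbf m_j$ in $T\cap B_2$.

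Mollify $v_j$ and $\mathbf m_j$ at scales so small that $v_j$ changes by $o(1)$ in $L^1(T\cap B_2)$, and keep the same notation. Define $b_j=\Delta^{-1}\diver\diver\mathbf m_j$ on $T$ by the Fourier transform. Then $b_j\to0$ in distributions, and also in measure by the weak $(1,1)$ Calder\'on--Zygmund inequality. The functions $v_j-b_j$ are harmonic in $T\cap B_{3/2}$ and tend to zero in distributions, hence uniformly on $T\cap B_1$. Therefore $u_j\to\theta$ in measure on $T\cap B_1$, and $\theta$ is an integer.

\step{Step 4: Parity.}
Suppose that the $[W_i]$ are cycles, and let $Z$ be a subsequential flat limit. Then $\|Z\|\le\sigma$. At $\sigma$-almost every $x$, the dilations of $Z$ converge to $a[T]$ with $a=\Theta^m(\|Z\|,x)\in\{0,1\}$. We may arrange in \eqref{eq:diagonal} that $[W'_j]\to a[T]$. By slicing, after taking a subsequence, there is $\rho\in(2,3)$ with $\pi_\#([W'_j]\res B_\rho)\to a[T\cap B_\rho]$. For $m$-chains in $T$, flat convergence is convergence of the multiplicities in measure. On $T\cap B_1$, these multiplicities agree modulo two with $u_j$ outside sets of measure $o(1)$. Thus $a\equiv\theta\pmod 2$, and $Z=[W]$.
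\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $O$ and $R_i$ as in Section~\ref{sec:comparison}, and let $O'\Subset O$ be open. By \eqref{eq:force}, $|R_i|$ is stationary with free boundary in $\Omega$ for the metric $w_i^{2/k}g$. Hence \eqref{eq:growth} and \eqref{eq:trace} give the first two bounds in \eqref{eq:hyp} for the restrictions of $W_i=|\partial R_i|$ and $\mu_i$ to $O'$, with $m=k-1$. The third bound is Lemma~\ref{lem:key} with $\varphi=1$ on $O'$. By Proposition~\ref{prop:closure}, a subsequence of $W_i$ converges in $O'$ to an integral varifold $W$, and $\partial R_i\to[W]$ there.

Applying \eqref{eq:force} to $X/w_i$ gives
\[
 \delta|R_i|(X)=\int\langle X,\nu\rangle\,d\|W_i\|-\int\langle(\nabla\log w_i)^\perp,X\rangle\,d\mu_i .
\]
The first variations of $|R_i|$ are thus uniformly bounded in $O'$. A subsequence converges there to an integral varifold $V'$ with $\|V'\|=\|V\|$. It satisfies \eqref{eq:main}, and $\partial[V']=[W]$ by \eqref{eq:white}.

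We identify $V'$ with $V$ as in \cite[Lemma~3.4]{ZZ}. Being stationary with free boundary, $V$ has locally bounded first variation in $U$ \cite{DM}. Its density is at least one almost everywhere in $O'$, so it is rectifiable there \cite[5.5]{A72}. Rectifiable varifolds with the same weight coincide, so $V=V'$ in $O'$.

Inequality \eqref{eq:key} is the limit of Lemma~\ref{lem:key}. Finally, \eqref{eq:main} determines $\|W\|$, and hence $W$. The varifolds obtained along an exhaustion of $U$ therefore fit together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cover $M$ by finitely many balls $B_{r_p}(p)$, and let $E$ be the set of their centers. Theorem~\ref{thm:local} applies near each point of $M\setminus E$, and by uniqueness it defines an integral varifold $W$ in $\partial M\setminus E$. By \eqref{eq:growth}, $\|V\|(E)=0$, so $V$ is integral.

Let $0\le\chi_r\le1$ equal one on $B_r(E)$ and vanish outside $B_{2r}(E)$, with $|D\chi_r|\le C/r$. Then $\delta V(\chi_rX)=O(r^{k-1})$ by \eqref{eq:growth}, so
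\[
 \delta V(X)=\lim_{r\to0}\int(1-\chi_r)\langle X,\nu\rangle\,d\|W\| .
\]
Choosing $X=\nu$ on $\partial M$ shows that $W$ has finite mass. Dominated convergence then gives \eqref{eq:main}. The flat chain $\partial[V]-[W]$ has dimension $k-1\ge1$ and finite support, so it vanishes.

It remains to recover $k$-flatness. By Menne's theorem \cite[Theorem~4.8]{Me}, $\|V\|$-almost all of $M$ is covered by countably many $k$-dimensional $C^2$ submanifolds $N\subset\R^D$ whose mean curvature $H_N$ agrees almost everywhere with that of $V$. Since $\|W\|\perp\|V\|$, this mean curvature is normal to $\widetilde M$. Extend $d$ constantly along the normals of $\widetilde M$. The first and second derivatives of $d|_N$ vanish almost everywhere on its zero set $N\cap\partial M$. At $\|V\|$-almost every point of this set,
\[
 0=\Delta_Nd=\tr_{T_xV}D^2d+\langle Dd,H_N\rangle=-\tr_{T_xV}\SFF .\qedhere
\]
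\end{proof}

\subsection{Geometric consequences}

\begin{proof}[Proof of Corollary~\ref{cor:angles}]
At $\sigma$-almost every $x$, the dilations of $W$ and $[W]$ converge to $\theta(x)|T|$ and $\theta(x)[T]$, where $T=T_x\Gamma$, and $\Theta^k(\|V\|,\cdot)$ is approximately continuous with respect to $\sigma$. A tangent cone $\mathbf C$ at such a point is integral. By \eqref{eq:main} and \eqref{eq:white},
\[
 \delta\mathbf C=\theta(x)\nu(x)\,\HH^{k-1}\res T,\qquad \partial[\mathbf C]=\theta(x)[T].
\]
We argue as in \cite{DM}. Each $y\in T$ is a limit of dilated points of $\Gamma$ at which the density of $V$ tends to $\Theta^k(\|V\|,x)$. Boundary monotonicity gives $\Theta^k(\|\mathbf C\|,y)\ge\Theta^k(\|\mathbf C\|,0)$. The sum of $\mathbf C$ and its reflection across $T_x\partial M$ is a stationary cone, so it is invariant under translation by $y$. Thus $\mathbf C$ is a sum of $N$ half-planes with edge $T$. The two displayed identities now give the two assertions. If $N\le2$, then $1\le\theta(x)\le N$ and the congruence force $\theta(x)=N$, so every sine equals one.
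\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Fix $b>2/\eta$. We claim that there is $r_*>0$ such that, for all $V$ and $x$ as in the theorem, all $y\in B_{R/4}(x)$, and all $\rho<r_*$,
\begin{equation}\label{eq:propagate}
 \sigma(B_\rho(y))\ge(2-\eta)\rho\quad\Longrightarrow\quad\sigma(B_{b\rho}(y))\ge(2-\eta)b\rho .
\end{equation}
Suppose that this fails for $V_j$, $y_j$, and $\rho_j\to0$. Let $\varphi_j$ be a logarithmic cutoff centered at $y_j$, equal to one up to radius $\rho_j^{1/2}$ and zero beyond radius $\rho_j^{1/4}$. Since $k=2$, \eqref{eq:growth} gives $\|\varphi_j\|^2_{\|V_j\|}\le C/|\log\rho_j|$.

Dilate the boundary varifold of $V_j$ and the measure $\|V_j\|$ by $1/\rho_j$ about $y_j$, with the one- and two-dimensional normalizations. Call the results $W'_j$ and $\mu'_j$. On every fixed ball they satisfy the first two bounds of \eqref{eq:hyp} with $m=1$, by \eqref{eq:growth} and \eqref{eq:main}. Applying \eqref{eq:key} to $\varphi_j$ and $\rho_jX((\cdot-y_j)/\rho_j)$ gives
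\[
 |\delta W'_j(X)|\le C|\log\rho_j|^{-1/2}\|X\|_{\mu'_j}.
\]
By Proposition~\ref{prop:closure}, a subsequence of $W'_j$ converges to a stationary integral $1$-varifold $W'$ in $\R^D$. Its support meets $\overline B_1$, so monotonicity gives $\|W'\|(B_b)\ge2(b-1)>(2-\eta)b$. This contradicts the choice of $V_j$ and proves the claim.

If $y\in B_{R/4}(x)$ and $\Theta^1(\sigma,y)\ge1$, the premise of \eqref{eq:propagate} holds at all small radii. Iteration gives $\sigma(B_r(y))\ge(2-\eta)r$ for every $r<r_*$. Such points $y$ are dense in $\spt\sigma$ near $x$, and $B_r(x)\supset B_{r-|x-y|}(y)$. Letting $y\to x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
By Theorem~\ref{thm:surface}, $\sigma$ has lower density at least one at all but finitely many points of its support. Hence $\HH^1(A)\le\sigma(A)$ for Borel sets $A\subset\spt\sigma$ \cite[2.10.19]{Fed}, and $\HH^1(\spt\sigma\setminus\Gamma)=0$. Near a point of $\partial M\setminus\spt\sigma$, the first variation of $V$ vanishes on all fields. If the boundary is strictly two-convex, White's maximum principle \cite[Theorem~1]{W10} shows that this point is not in $\spt\|V\|$.
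\end{proof}

\section{An example in dimension three}\label{sec:example}

The three-dimensional catenoid lies in a slab, but it is unstable. We obtain a stable substitute by giving its waist a small oscillation of high frequency in additional directions.

\subsection{The neck}

For an integer $L\ge2$, put $K=2/(L(L+1))$ and $\eps=\sqrt K$. Let $\iota:\Sph\to\R^3$ be the inclusion of the round sphere of curvature $K$ centered at the origin. The spherical harmonics of degree $L$ define an $SO(3)$-equivariant isometric minimal immersion $\Phi$ of $\Sph$ into the unit sphere of $\R^{2L+1}$. Thus $\Delta\iota=-2K\iota$ and $\Delta\Phi=-2\Phi$. Given $0<r_0<1/2$, solve
\begin{equation}\label{eq:ode}
\begin{gathered}
 a''=2Kva,\qquad r''=2vr,\qquad v=a^2+r^2,\\
 a(0)=\sqrt{1-r_0^2},\qquad r(0)=r_0,\qquad a'(0)=r'(0)=0,
\end{gathered}
\end{equation}
on the maximal interval $(-h,h)$. The solution is even, and $v\ge1$. In \eqref{eq:ode} we also allow $K=0$, in which case $a$ is constant.

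On $[0,h)$ we have $(ar'-ra')'\ge0$, so $a\le r/r_0$. Integrating the equations then gives
\begin{equation}\label{eq:odebounds}
 0\le a'\le Kr'/r_0,\qquad (r')^2=\int_{r_0}^r4v\,r\,dr\ge r^4-r_0^4 .
\end{equation}
It follows that $h-z\le C/r(z)$ with an absolute constant $C$, and that $r\to\infty$ as $z\to h$. In particular, $h\le C/r_0$. Hardy's inequality gives
\begin{equation}\label{eq:hardy}
 \int_0^hvf^2\le C(r_0)\int_0^h(f')^2
\end{equation}
for Lipschitz functions $f$ vanishing near $h$. Define
\[
 \Sigma=\bigl\{(a(z)\iota(\omega),\,r(z)\Phi(\omega),\,z):\omega\in\Sph,\ |z|<h\bigr\}\subset\R^{2L+5}.
\]
This is a properly embedded three-dimensional submanifold, symmetric across $\{z=0\}$. Equation \eqref{eq:ode} has the first integral $1+(a')^2/K+(r')^2=v^2$. The induced metric is therefore $v\,g_{\Sph}+v^2dz^2$, with Laplacian $v^{-2}(\partial_z^2+v\Delta_{\Sph})$. All coordinate functions are harmonic, so $\Sigma$ is minimal. Its volume element is $v^2\,dz\,d\omega$, and \eqref{eq:odebounds} yields
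\begin{equation}\label{eq:volume}
 \HH^3(\Sigma\cap B_R)\le C(r_0,L)R^3\qquad(R\ge1).
\end{equation}

\begin{proposition}\label{prop:stable}
If $r_0$ is small and $L$ is sufficiently large in terms of $r_0$, then the second variation of $\Sigma$ is positive on all nonzero compactly supported Lipschitz normal fields.
\end{proposition}

\subsection{Stability}

Put $c=a/\sqrt v$ and $s=r/\sqrt v$. We first study the quadratic forms that arise as $L\to\infty$. Let $K=0$, so that $(r')^2=v^2-1$, and put
\[
 P_0=(2c^2-6s^2)/v,\qquad P_1=a^2(3v^{-2}-1).
\]
For $q\ge0$ and a Lipschitz map $f=(u,y,\zeta)$ on $[0,h)$ vanishing near $h$, define
\begin{multline*}
 Q_q(f)=\int_0^h\Bigl(|f'|^2+(P_0+2q^2v)u^2+P_1y^2-4\sqrt2\,qc\,uy\\
 +2v(qy-c\zeta)^2+2(q^2-1)_+v\zeta^2\Bigr)dz .
\end{multline*}
No condition is imposed at $z=0$.

\begin{lemma}\label{lem:model}
If $r_0$ is small, there is $\kappa>0$, independent of $q$, such that
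\[
 Q_q(f)\ge\kappa\int_0^h\bigl(|f'|^2+(1+q^2)v|f|^2\bigr).
\]
\end{lemma}

\begin{proof}
If $\phi>0$ on $[0,h)$ and $\phi'(0)=0$, integration by parts gives
\begin{equation}\label{eq:picone}
 \int\Bigl((u')^2+\frac{\phi''}\phi u^2\Bigr)=\int\phi^2\bigl((u/\phi)'\bigr)^2 .
\end{equation}
The function $\psi=r'/v$ satisfies $\psi'=2r/v^2$ and $\psi''=P_0\psi$. Put
\[
 J=\frac rv+\psi G,\qquad G(z)=\int_0^z\frac{v-1-2r_0^2v}{v+1}\,dz .
\]
Using $r^2=v-1+r_0^2$, we find $(J/\psi)'=-2r_0^2/\psi^2$. Thus $J''=P_0J$, and $J/\psi$ decreases on $(0,h)$ to $G(h)$. Also $J(0)=r_0$ and $J'(0)=0$. The integral of $(v-1)/(v+1)$ over $\{1\le r\le2\}$ has an absolute positive lower bound, while $r_0^2h\le Cr_0$. Fix $r_0$ so small that $G(h)>0$. Then $J$ extends to a positive continuous function on $[0,h]$. By \eqref{eq:picone} and the Poincar\'e inequality,
\begin{equation}\label{eq:Q0}
 Q^0(u):=\int\bigl((u')^2+P_0u^2\bigr)\ge C^{-1}\int u^2 .
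\end{equation}

For $\phi=1/v$ one computes $\phi''/\phi=P_0+2v-4a^2$. For $\phi=v^{-1/2}$ one computes $\phi''/\phi=P_1-2/v$. Apply \eqref{eq:picone} to $qu$ and $y$ with these two functions. For $q\le1$, this gives
\[
 Q_q(f)\ge(1-q^2)Q^0(u)+\int\Bigl(\bigl(2aqu-\sqrt{2/v}\,y\bigr)^2+(\zeta')^2+2v(qy-c\zeta)^2\Bigr).
\]
If $q\le1/2$, the right side controls $\int u^2$ by \eqref{eq:Q0}, and then $\int y^2/v$. If $1/2\le q\le1$, it controls $\int v\zeta^2$ by \eqref{eq:hardy}, then $\int vy^2$, and then $\int u^2$. In both cases $\int(u^2+y^2/v)\le CQ_q(f)$. Since $P_0$, $P_1$, and $c$ are bounded, for each $\tau>0$ we obtain
\[
 \int|f'|^2\le Q_q(f)+C\int(u^2+y^2)\le C_\tau Q_q(f)+\tau\int vy^2 .
\]
For small $\tau$, \eqref{eq:hardy} absorbs the last term. This proves the lemma for $q\le1$.

For $q\ge1$, the inequality $4\sqrt2\,cuy+4vcy\zeta\le4v|f|^2$ gives
\[
 Q_q(f)-Q_1(f)\ge\bigl(2(q^2-1)-4(q-1)\bigr)\int v|f|^2=2(q-1)^2\int v|f|^2 .\qedhere
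\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Fix $r_0$ as in Lemma~\ref{lem:model}. For a normal field $\mathcal N$, let
\[
 Q=\int_{\Sigma\cap\{z\ge0\}}\bigl(|(D\mathcal N)^\perp|^2-|(D\mathcal N)^\top|^2\bigr).
\]
By symmetry it suffices to show that $Q>0$ unless $\mathcal N$ vanishes on this half.

\step{Step 1: The second variation.}
Let $B$ be the second fundamental form of $\Phi$ in the unit sphere, so that $\nabla d\Phi=B-g_{\Sph}\Phi$. The stabilizer of a point of $\Sph$ acts on $\R^{2L+1}$ with weights $-L,\dots,L$. The normal space of $\Phi$ in the unit sphere is the sum of the weight spaces with $|j|\ge2$. The tensor $B$ is trace free and divergence free, and takes values in the plane of weights $\pm2$. The Gauss equation gives $|B|^2=2(1-K)$. For $Y$ tangent and $Z$ normal, with $B^Z=\langle B,Z\rangle$, equivariance then gives
\begin{equation}\label{eq:B}
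 |B(\cdot,Y)|^2=(1-K)|Y|^2,\qquad |B^Z|^2=(1-K)|Z^{(2)}|^2,
\end{equation}
where $Z^{(2)}$ is the component of weights $\pm2$.

Identify the span of the orthonormal vectors $\eps\iota,\Phi,\partial_z$ with $\R^3$, and set
\begin{gather*}
 \tau=(a'/\eps,r',1)/v,\qquad \xi=(\eps c,s,0),\qquad \eta=(-\eps s,c,0),\\
 \mathbf t=c\,d\iota+s\,d\Phi,\qquad \mathbf n=-s\,d\iota+c\,d\Phi .
\end{gather*}
The tangent space of $\Sigma$ is spanned by $\tau$ and the image of $\mathbf t$. Hence $\mathcal N=X+\mathbf n(Y)+Z$, where $X\in\R^3$ is orthogonal to $\tau$, $Y\in T\Sph$, and $Z$ is normal to $\Phi$ in the unit sphere. For $e\in T\Sph$, differentiation gives
\begin{align*}
 D_e\mathcal N={}&\partial_eX-\langle e,Y\rangle\eta+\mathbf t\bigl((\xi\cdot X)e-sB^Ze\bigr)\\
 &+\mathbf n\bigl(\nabla_eY+(\eta\cdot X)e-cB^Ze\bigr)+\nabla_eZ+cB(e,Y),\\
 \partial_z\mathcal N={}&(X')^\perp+\mathbf n(Y')+Z'-2\sqrt v\,(\xi\cdot X)\tau-\sqrt v\,(\eta\cdot\tau)\,\mathbf t(Y).
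\end{align*}
After integration by parts on $\Sph$, we obtain
\begin{equation}\label{eq:index}
\begin{aligned}
 Q=\int_0^h\!\!\int_{\Sph}\Bigl[&|(X')^\perp|^2+|Y'|^2+|Z'|^2+v\bigl(|\partial X|^2+|\nabla Y|^2+|\nabla Z|^2\bigr)\\
 &+4v\bigl((\eta\cdot X)\diver Y-c\langle\nabla Y,B^Z\rangle\bigr)\\
 &+v\bigl(2(\eta\cdot X)^2-6(\xi\cdot X)^2+(2c^2-1)|B^Z|^2\bigr)\\
 &+v\bigl(|\eta|^2+(1-K)c^2-3(\eta\cdot\tau)^2\bigr)|Y|^2\Bigr]d\omega\,dz .
\end{aligned}
\end{equation}

\step{Step 2: Separation of variables.}
The form $Q$ is $SO(3)$-invariant. We may therefore assume that $\mathcal N$ lies in the isotypic component of a single degree $\ell$. Put $2q^2=K\ell(\ell+1)$. For fixed $z$, let $\|\cdot\|$ be the norm of $L^2(\Sph)$, and put $y=\|Y\|$ and $\zeta=\|B^Z\|$. The Hodge decomposition and the Bochner formula give
\[
 \|\partial X\|^2=2q^2\|X\|^2,\quad \|\diver Y\|^2+\|\operatorname{curl}Y\|^2=2q^2y^2,\quad \|\nabla Y\|^2=(2q^2-K)y^2 .
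\]
The trace-free symmetric part of $\nabla Y$ thus has norm at most $qy$, so
\begin{equation}\label{eq:Y}
 \|\diver Y\|\le\sqrt2\,qy,\qquad \Bigl|\int_{\Sph}\langle\nabla Y,B^Z\rangle\Bigr|\le qy\zeta .
\end{equation}
We claim that
\begin{equation}\label{eq:Z}
 \|\nabla Z\|^2\ge\bigl(1+2(q^2-1)_+\bigr)\zeta^2 .
\end{equation}
The weaker bound $\|\nabla Z\|\ge\zeta$ goes back to Ejiri's study of minimal two-spheres \cite{Ej}.

We may assume that $\ell\ge2$, since otherwise $Z=0$. Fix $o\in\Sph$. For $\gamma\in SO(3)$, let $Z_j(\gamma)$ be the components of $\gamma^{-1}Z(\gamma o)$ in an orthonormal complex weight basis at $o$, and put $z_j=\|Z_j\|$. Then $z_{-j}=z_j$, and $z_j=0$ unless $2\le|j|\le j_0=\min\{\ell,L\}$. Put
\[
 L_j^2=L(L+1)-j(j+1),\qquad \ell_j^2=\ell(\ell+1)-j(j+1).
\]
Let $\mathcal R$ be the raising operator, acting as a complex left-invariant field on $SO(3)$. Since $Z$ is real, $|DZ|^2=K|\mathcal R(Z(\gamma o))|^2$. The component of weight $j+1$ of $\gamma^{-1}\mathcal R(Z(\gamma o))$ is $\mathcal RZ_{j+1}$ plus a unimodular multiple of $L_jZ_j$. Moreover, $\|\mathcal RZ_{j+1}\|=\ell_jz_{j+1}$. Using the triangle inequality and pairing $j$ with $-j-1$, we get
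\[
 \|DZ\|^2\ge K\sum_{j=1}^{j_0}\bigl[(L_jz_j-\ell_jz_{j+1})^2+(\ell_jz_j-L_jz_{j+1})^2\bigr].
\]
The term $j=1$ equals $(L_1^2+\ell_1^2)z_2^2$. For $j\ge2$, the difference of the two squares is $(L_1^2-\ell_1^2)(z_j^2-z_{j+1}^2)$. These differences telescope, so the remaining terms add up to at least $|L_1^2-\ell_1^2|z_2^2$. By \eqref{eq:B}, $\zeta^2=2(1-K)z_2^2$. Hence
\[
 \|\nabla Z\|^2+\zeta^2=\|DZ\|^2\ge4\bigl(\max\{1,q^2\}-K\bigr)z_2^2\ge2\max\{1,q^2\}\,\zeta^2,
\]
which is \eqref{eq:Z}.

\step{Step 3: Comparison with $K=0$.}
Implied constants now depend only on $r_0$. By \eqref{eq:odebounds}, $a-a(0)=O(Kr)$. Compare the solution of \eqref{eq:ode} with the solution for $K=0$ at equal values of $r$. By \eqref{eq:odebounds}, the values of $v$ and of $r'$ agree up to a factor $1+O(K)$, and those of $c$ and $s$ agree up to $O(K)$. In particular, the change of variable between the two intervals $[0,h)$ has derivative $1+O(K)$.

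Put $n_0=(0,1,-r')/\sqrt{1+(r')^2}$ and $n_1=\tau\times n_0$. The first component of $\tau$ is $O(\eps)$, so $n_1=\pm(1,0,0)+O(\eps)$. Also, $n_0'$ is bounded and has zero first component. Consequently,
\begin{gather*}
 |n_0'\cdot n_1|+|\xi\cdot n_1|+|\eta\cdot n_1|=O(\eps),\\
 \eta\cdot n_0=\frac cv+O(\eps),\qquad \xi\cdot n_0=\frac sv+O(\eps),\qquad (\eta\cdot\tau)^2=c^2(1-v^{-2})+O(\eps).
\end{gather*}
Put $u=\|X\cdot n_0\|$, $u_1=\|X\cdot n_1\|$, and $F=(u,y,\zeta,u_1)$. Then $|y'|\le\|Y'\|$, $|\zeta'|\le\|Z'\|$, and
\[
 \|(X')^\perp\|^2\ge(1-\eps)\bigl((u')^2+(u_1')^2\bigr)-C\eps|F|^2 .
\]
Insert these estimates, \eqref{eq:Y}, and \eqref{eq:Z} in \eqref{eq:index}, and change variable. With all coefficients taken from the solution for $K=0$, the result is
\[
 Q\ge Q_q(u,y,\zeta)+\int\bigl((u_1')^2+2q^2vu_1^2\bigr)-C\eps\int\bigl(|F'|^2+(1+q^2)v|F|^2\bigr).
\]
Lemma~\ref{lem:model} and \eqref{eq:hardy} absorb the last term when $\eps$ is small, uniformly in $\ell$. Thus $Q>0$ if $F\ne0$. If $F=0$, then $\mathcal N=Z$, and \eqref{eq:index} gives $Q\ge\int\|Z'\|^2$. This is positive unless $Z=0$.
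\end{proof}

\subsection{Almost minimization}

For integer coefficients, the next lemma is due to Inauen and Marchese \cite{IM}, who extended a theorem of White \cite{W94}. We adapt their argument to mod-two chains.

\begin{lemma}\label{lem:strict}
Let $N\subset\R^n$ be a smooth compact strictly stable minimal $k$-submanifold with boundary. There is no sequence of chains $S_j\ne[N]$ in a fixed ball with $\partial S_j=\partial[N]$, $\Mass(S_j)\le\HH^k(N)$, and $\FF(S_j-[N])\to0$.
\end{lemma}

\begin{proof}
We first show that, for some $\lambda>0$, every rectifiable $k$-chain $S$ satisfies
\begin{equation}\label{eq:linear}
 \Mass(S)\ge\HH^k(N)-\lambda\,\FF(S-[N]).
\end{equation}
Let $\pi$ be the projection of an embedded open normal disk bundle of small radius $\rho\le1$ over the interior of $N$. Let $t(p)$ be the minimum of $\rho$ and the distance from $p$ to the support of the slice $S_p=\langle S,\pi,p\rangle$. The $k$-Jacobian of $\pi$ is at most $1+C\dist(\cdot,N)$, so $\Mass(S)\ge\int_N(1-Ct)$ for some $C\ge1/\rho$. If $S-[N]=A+\partial A'$, then $S_p-[p]=A_p+\partial A'_p$ in almost every normal disk. Either $\Mass(A_p)\ge1$, or $A'_p$ crosses almost every sphere about $p$ of radius less than $t(p)$. In both cases $t(p)\le\Mass(A_p)+\Mass(A'_p)$. Integration over $N$ proves \eqref{eq:linear}.

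Suppose that the $S_j$ exist. Let $S'_j$ minimize $\Mass(S)+2\lambda\FF(S-S_j)$ subject to $\partial S=\partial[N]$. A minimizer exists because retraction onto a large ball increases neither term. We have
\[
 \Mass(S'_j)+2\lambda\FF(S'_j-S_j)\le\HH^k(N),
\]
so $S'_j\ne[N]$. Together with \eqref{eq:linear}, this gives $\FF(S'_j-[N])\le2\FF(S_j-[N])\to0$, and hence $\|S'_j\|\rightharpoonup\HH^k\res N$. By minimality and the homotopy formula, $|S'_j|$ has mean curvature at most $2\lambda$ away from $\partial N$. Allard's interior and boundary regularity theorems \cite{A72,A75} now show that, for large $j$, $S'_j$ is the graph of a nonzero normal field on $N$ that vanishes on $\partial N$ and tends to zero in $C^1$. Strict stability gives $\Mass(S'_j)>\HH^k(N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $\Sigma$ from Proposition~\ref{prop:stable} and a point $p\in\Sigma\cap\{z=0\}$. Put
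\[
 \Sigma_j=j^{-1}(\Sigma-p)\times\R^{k-3}\subset\R^n,\qquad n=2L+k+2 .
\]
Every compact smooth domain in $\Sigma_j$ is strictly stable, since the factor $\R^{k-3}$ adds a nonnegative term to the second variation. Let $M\subset\{z\ge0\}$ be a smooth compact convex domain that agrees with the half-space in $B_2(0)$. Set $T_j=[\Sigma_j\cap\Int M]$ and $V_j=|T_j|$. The masses are bounded by \eqref{eq:volume}. In $B_1(0)$ we have $\sigma_j=\HH^{k-1}\res(\Sigma_j\cap\{z=0\})$. Since $\Sigma\cap\{z=0\}$ is a compact surface, $\sigma_j(B_1(0))\le Cj^{-2}$. Clearly $0\in\spt\sigma_j$.

Fix $j$, write $T=T_j$, and consider relative cycles $S$ with $\spt(S-T)\subset\overline B_1(0)$. We claim that there is $\rho>0$ such that
\begin{equation}\label{eq:strict}
 0<\Flat(S-T)\le2\rho\quad\Longrightarrow\quad\Mass(S)>\Mass(T).
\end{equation}
Otherwise there are $S_l\ne T$ with $S_l\to T$ and $\Mass(S_l)\le\Mass(T)$. By Lemma~\ref{lem:compact}, $\|S_l\|\rightharpoonup\|T\|$. The sum $D_l$ of $S_l-T$ and its reflection across $\{z=0\}$ is a nonzero cycle. Any flat limit of the $D_l$ is supported in $\{z=0\}$ and has mass measure at most $2\HH^k\res\Sigma_j$, so it vanishes. Hence $\FF(D_l)\to0$. Let $N\subset\Sigma_j$ be a compact smooth domain containing $\Sigma_j\cap B_2(0)$. The chains $[N]+D_l$ have mass $\HH^k(N)+2(\Mass(S_l)-\Mass(T))\le\HH^k(N)$, contrary to Lemma~\ref{lem:strict}.

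We finish as in \cite[Proposition~4.8]{ZZ}. By \eqref{eq:strict} and Lemma~\ref{lem:compact}, there is $\gamma>0$ such that $\Mass(S)\ge\Mass(T)+\gamma$ whenever $\rho\le\Flat(S-T)\le2\rho$. If $\delta<\min\{\rho,\gamma\}$, a $\delta$-path in $M\cap B_1(0)$ starting at $T$ can neither enter nor jump over this shell. By \eqref{eq:strict}, it ends with mass at least $\Mass(T)$. The constant sequence $T$ therefore shows that $V_j$ is almost minimizing in $M\cap B_1(0)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A72} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.
\bibitem{A75} W.~K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. 101 (1975), 418--446.
\bibitem{A86} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.
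\bibitem{BLPS} C. Bellettini, M.~M. Li, D. Parise, and L. Sarnataro, \emph{Regularity and compactness theory of stable free-boundary minimal hypersurfaces}, arXiv:2610.09596.
\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Minimal submanifolds confined in space}, arXiv:2605.15031.
\bibitem{DM} L. De Masi, \emph{Rectifiability of the free boundary for varifolds}, Indiana Univ. Math. J. 70 (2021).
\bibitem{DDG} G. De Philippis, A. De Rosa, and F. Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. 71 (2018).
\bibitem{DR} A. De Rosa, \emph{Minimization of anisotropic energies in classes of rectifiable varifolds}, SIAM J. Math. Anal. 50 (2018).
\bibitem{Ej} N. Ejiri, \emph{The index of minimal immersions of $S^2$ into $S^{2n}$}, Math. Z. 184 (1983).
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
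\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa 13 (1986).
\bibitem{GLWZ} Q. Guang, M.~M. Li, Z. Wang, and X. Zhou, \emph{Min-max theory for free boundary minimal hypersurfaces II}, Math. Ann. 379 (2021).
\bibitem{IM} D. Inauen and A. Marchese, \emph{Quantitative minimality of strictly stable extremal submanifolds in a flat neighbourhood}, J. Funct. Anal. 275 (2018).
\bibitem{LZ} M.~M. Li and X. Zhou, \emph{Min-max theory for free boundary minimal hypersurfaces I}, J. Differential Geom. 118 (2021).
\bibitem{LMN} Y. Liokumovich, F.~C. Marques, and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018).
\bibitem{MN} F.~C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math. 378 (2021).
\bibitem{Me} U. Menne, \emph{Second order rectifiability of integral varifolds of locally bounded first variation}, J. Geom. Anal. 23 (2013).
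\bibitem{OAI} OpenAI, \emph{A codimension-one bound for the singular set of a stationary integral varifold}, preprint, 2026, github.com/openai/math.
\bibitem{Pr} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987).
\bibitem{W94} B. White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. 457 (1994).
\bibitem{W09} B. White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. 148 (2009).
\bibitem{W10} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010).
\bibitem{ZZ} T. Zhang and Z. Zhu, \emph{Free-boundary minimal varifolds I: zero boundary mass}, arXiv:2611.30322.
\bibitem{ZZ2} T. Zhang and Z. Zhu, \emph{Free-boundary minimal varifolds II: relative filling bounds}, arXiv:2611.36864.
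\end{thebibliography}
\end{document}
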